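# Tuza's conjecture holds with the constant 21/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuza conjectured that a graph with at most $\nu$ pairwise edge-disjoint triangles can be made triangle-free by deleting $2\nu$ edges. We prove that $\frac{21}{8}\nu$ edges always suffice, improving the previous bound $\frac83\nu$. For $K_4$-free graphs we obtain $\frac{18}{7}\nu$. The main step is a new covering inequality for graphs whose edges are coloured so that no triangle has two red edges.

## 1. Introduction

Graphs are finite and simple. A triangle is identified with its set of three edges, and two triangles *meet* if they share an edge. A *packing* is a set of pairwise edge-disjoint triangles. A *cover* is a set of edges meeting every triangle. Let $\nu(G)$ be the largest size of a packing and $\tau(G)$ the smallest size of a cover. Clearly $\tau\le3\nu$, and Tuza [6] conjectured in 1981 that $\tau\le2\nu$.

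Yuster [10] observed that results of Krivelevich [5] and of Haxell and Rödl [4] give $\tau\le2\nu+o(n^2)$ for $n$-vertex graphs. He asked whether the factor 2 can be lowered for dense graphs, and Baron and Kahn [1] showed that it cannot. The error term makes the estimate vacuous for sparse graphs. The bounds $\tau\le c\nu$ known for all graphs are as follows.

| Source | $c$ |
|---|---|
| Haxell [3], 1999 | $66/23\approx2.870$ |
| Yi [9], August 2026 | $(162+4\sqrt3)/59\approx2.863$ |
| Wang [8], September 2026 | $165/59\approx2.797$ |
| Vuong [7], December 2026 | $8/3\approx2.667$ |

We do not settle the conjecture, but we improve the best of these bounds.

**Theorem 1.** *Every graph $G$ satisfies $\tau(G)\le\frac{21}{8}\nu(G)$. If $G$ is $K_4$-free, then $\tau(G)\le\frac{18}{7}\nu(G)$.*

We deduce this from the following inequality.

**Theorem 2.** *Let the edges of a graph $H$ be coloured red and blue so that every triangle has at most one red edge. Call a triangle* marked *if it has a red edge. Let $\psi(H)$ be the smallest size of a set of edges meeting all marked triangles. Then*
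$$4\tau(H)+\psi(H)\le12\nu(H).$$

In particular, $\tau\le\frac{12}{5}\nu$ when every triangle has exactly one red edge. The results of [9] and [8], which treat more general two-coloured families, give $1+\sqrt3$ and $8/3$ for these graphs.

**Method and credit.** Packing in two rounds and using a bipartition goes back to Haxell [3], and the red–blue viewpoint is from [8, 9]. Versions of the exchange facts in Lemmas 3 and 4(i), (ii) appear in [2, 7, 8]. The graph of single pages and some of our terminology appear in [7]. All of these facts are proved below.

Two steps drive the improvement. In Section 3, most edges of the first round are coloured blue instead of being deleted. In Lemma 7, an extremal choice of the packing lets us cover certain copies of $K_4$ by two opposite edges at no extra cost.

## 2. Pages and exchanges

Let $P$ be a packing. An edge is *packed* if it lies in a member of $P$, and *free* otherwise. A *page* of $T\in P$ is a triangle with one edge in $T$ and two free edges.

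For $T=xyw$ and a page $xyz$ we use the following names:

- $xy$ is the *spine*, $w$ is the *head*, and $z$ is the *apex*;
- $xw$ and $yw$ are the *gates*;
- the free edges $xz$ and $yz$ are the *sides*;
- $wz$, if it is an edge, is the *hinge*.

Distinct pages with the same spine have disjoint sides.

Let $\Delta\notin P$ be a triangle. It contains at most one edge of each member of $P$. If $T\in P$ meets $\Delta$, a *$\Delta$-page* of $T$ is a page whose spine is not in $\Delta$. The common edge of $T$ and $\Delta$ is then a gate. We label it $xw$ and call $x$ its *tail*.

We repeatedly use the following exchange.

**(E)** Suppose that a $\Delta$-page is chosen for every member meeting $\Delta$, and that these pages meet neither $\Delta$ nor each other. Replacing the members by their pages and adding $\Delta$ gives a larger packing.

**Lemma 3.**

*(i) A $\Delta$-page $xyz$ of $xyw$ meets $\Delta$ only if $\Delta=xwz$. In that case $\Delta$ contains the hinge.*

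*(ii) Let $xyz$ and $x'y'z'$ be $\Delta$-pages of distinct members $xyw$ and $x'y'w'$. If they meet each other but neither meets $\Delta$, then one of the following* collisions *occurs:*

- *type (a): $x=x'$ and $z=z'$, and the pages share the side $xz$;*
- *type (b): $w=w'$, $z=y'$ and $z'=y$. The hinge of each page is then the gate of the other member that is not in $\Delta$.*

*(iii) Suppose that $\Delta$-pages not meeting $\Delta$ have been fixed for some members other than $T$. Among the $\Delta$-pages of $T$ with a given spine, at most one meets $\Delta$ or has a type (a) collision with a fixed page. At most one has a type (b) collision with a fixed page.*

*Proof.* Since $\Delta\ne xyw$, the vertex $y$ is not in $\Delta$. So the only edge of $xyz$ that can lie in $\Delta$ is $xz$. This proves (i).

In (ii), none of $y,z,y',z'$ is a vertex of $\Delta$, and the pages share a side. Hence either $xz=x'z'$, which gives (a), or $yz=y'z'$. In the second case let $v$ be the common vertex of the gates $xw$ and $x'w'$. The edges $vy$ and $vy'$ lie in different members, so $y\ne y'$. Thus $z=y'$ and $z'=y$. The edges $xy'$ and $x'y$ are free, while $vy'$ and $vy$ are packed. So $v\notin\{x,x'\}$, and $v=w=w'$.

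For (iii), write $\Delta=xwv$. If $xv$ is free, no other gate has tail $x$, so there is no type (a) collision, and only a page with apex $v$ can meet $\Delta$. If $xv$ is packed, no page has apex $v$, and a type (a) collision determines the apex. A type (b) collision can involve only the member containing $wv$, and it also determines the apex. ∎

## 3. The general bound from Theorem 2

Write $\nu=\nu(G)$ and $\tau=\tau(G)$, and let $P$ be a maximum packing. Any two pages of the same member meet, since otherwise they could replace it.

Call a member *rich* if it has three pages with the same spine. A page with a different spine has only two sides, so it would miss one of these three. Hence all pages of a rich member have the same spine. Let $X$ be the set of these spines, and put $h=|X|$.

Let $\mathcal A$ be a maximal family of pages of non-rich members such that no two pages share a side. Put $g=|\mathcal A|$, and let $Z$ be the set of their $2g$ sides. A member has at most two pages in $\mathcal A$, and if it has two, they have the same spine.

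**A cover from $P$.** We claim that
$$\tau\le3\nu-g-2h.\tag{1}$$
Take the following edges:

- the spine of each rich member and of each member with two pages in $\mathcal A$;
- the spine and the hinge (if present) for each member with exactly one page in $\mathcal A$;
- all edges of the other members.

These are at most $3\nu-g-2h$ edges. Suppose a triangle $\Delta$ avoids them. By Lemma 3(i), each non-rich member meeting $\Delta$ has a page in $\mathcal A$ that does not meet $\Delta$. These pages are pairwise disjoint. Now choose pages for the rich members meeting $\Delta$, one at a time. By Lemma 3(iii), at most two pages are excluded each time. So (E) gives a larger packing, a contradiction. This proves (1).

**The coloured graph.** Every triangle has a packed edge. By the maximality of $\mathcal A$:

$(*)$ A triangle with two free edges outside $Z$ is a page of a rich member, and so contains an edge of $X$.

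Let $\mathcal Q$ be a maximal packing of such triangles, and put $k=|\mathcal Q|\le h$. Let $H=G-E(\mathcal Q)$ and
$$B=E(P)\cup Z\cup E(\mathcal Q),\qquad |B|=3\nu+2g+2k.$$
Colour an edge of $H$ blue if it lies in $B$, and red otherwise. By the maximality of $\mathcal Q$, no triangle of $H$ has two red edges.

Write $\psi=\psi(H)$. Since $\tau\le\tau(H)+3k$ and $\nu(H)\le\nu-k$, Theorem 2 gives
$$4\tau+\psi\le12\nu.\tag{2}$$

**A random cover.** Let $D$ be a set of $\psi$ edges meeting all marked triangles of $H$. Take a uniformly random bipartition of the vertices. Select the edges of $B\cup D$ that do not cross it and the edges of $X\cup(D\cap B)$ that do.

Every edge of $X\cup(D\cap B)$ is selected. Every triangle contained in $B\cup D$ has a non-crossing edge, which is selected. So the selected edges meet all triangles of $H$ and all triangles contained in $B$.

Any other triangle has a red edge and an edge of $E(\mathcal Q)$. If the latter is a spine, it lies in $X$. If it is a side, the triangle meets $X$ by $(*)$.

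Thus the selected edges form a cover. Its expected size is at most $\frac12(|B|+|D|+|X|)$, so
$$2\tau\le3\nu+2g+3h+\psi.\tag{3}$$

Adding (2), (3) and twice (1) gives $8\tau\le21\nu$. ∎

## 4. Proof of Theorem 2

In this section $\tau,\nu,\psi$ refer to $H$. Let $m$ be the largest size of a packing of marked triangles. Call a packing *optimal* if it has $m$ marked members and is as large as possible subject to this.

Let $P$ be optimal. A *red page* is a page whose spine is red. It belongs to a marked member, and its gates and sides are blue. A member is

- *movable* if it has a red page;
- *single* if it has exactly one red page, which we then call a *single page*;
- *multiple* if it has at least two red pages;
- *open* if it has a red page whose hinge is red and free.

Unless another page is specified, the gates and head of a movable member refer to its red pages.

### 4.1 Local structure

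**Lemma 4.** *The following hold for every optimal packing.*

*(i) Every open member is single.*

*(ii) Let $\Delta$ be a marked triangle such that each of its edges lying in a marked member is a gate of a movable member. Then $\Delta$ has one or two such gates.*

- *If it has one, it contains the hinge of an open member.*
- *If it has two, then $\Delta=xww'$, where $ww'$ is red and free, and the gates belong to single, non-open members $xyw$ and $xy'w'$ with red pages $xyz$ and $xy'z$.*

*In the second case we call $\Delta$ a* link *and say that the two members are* linked at *the side $xz$.*

*(iii) If a member is linked at both sides of its red page, then all links meeting it have the same red edge.*

*Proof.* In each case a failure produces $m+1$ disjoint marked triangles. We may therefore discard the unmarked members when applying (E) and Lemma 3.

(i) Suppose $xyw$ has red pages $xyz$ and $xyz'$, with $wz$ red and free. Replace it by $xwz$ and $xyz'$.

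(ii) The red edge of $\Delta$ is free. There is at least one gate, since otherwise $\Delta$ could be added.

If $xw$ is the only gate, then by (E) every red page of its member meets $\Delta$. So $\Delta=xwz$ for such a page $xyz$. As $xw$ and $xz$ are blue, the hinge $wz$ is red and free.

Suppose there are two gates. No red page of either member meets $\Delta$, because $\Delta$ has no free blue edge. By (E), every red page of one member collides with every red page of the other.

In a type (b) collision, $xx'$ would be the red edge of $\Delta$ and $x'y$ would be a side. The triangle $xx'y$ would then have two red edges. So all collisions have type (a). Hence both members are single and have the stated form. If $xyw$, say, were open, we could replace the two members by $xww'$, $ywz$ and $xy'z$.

(iii) Let $xyw$, with red page $xyz$, be linked at $xz$ to $xy'w'$ and at $yz$ to $yy''w''$. These three members are distinct. We have $y'\ne y''$, since otherwise $xyy'$ would have three red edges. So $x,y,y',y''$ are distinct. If $w'\ne w''$, the four disjoint marked triangles
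$$xww',\quad yww'',\quad xy'z,\quad yy''z$$
can replace the three members. Hence $w'=w''$ for every such pair of links. ∎

From now on, **fix an optimal packing $P$ with as many movable members as possible.** Let $b$ be the number of multiple members and $q$ the number of open members. Let $q'$ be the number of distinct hinges of open members, and put
$$r=2q-q'.$$

### 4.2 Covering the marked triangles

A *star* is a nonempty set of single, non-open members whose red pages have a common side, its *centre*. We also require every member of a star of size at least two to be linked to some member of $P$. The pages of a star $S$ have $|S|+1$ sides in total.

**Lemma 5.** *The single, non-open members can be partitioned into stars so that, with $s=\sum_S(|S|+1)$,*
$$\psi\le3m-2b-r-s.\tag{4}$$

*Proof.* Call a linked member *simply* or *doubly linked* according as it is linked at one side or at both. For a doubly linked member, call the red edge in Lemma 4(iii) its *key*.

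For each key $f$, choose a member $T_f$ with key $f$ and a member $T'_f$ linked to it. If $T'_f$ is doubly linked, its key is also $f$. In particular, $T'_f$ is not of the form $T_{f'}$.

Assign every simply linked member to the side at which it is linked. Assign $T_f$ and $T'_f$ to the side at which they are linked to each other. By the previous paragraph, these assignments are consistent. The members assigned to one side form a star. Each remaining single, non-open member forms a star by itself.

Take all keys. In each star, for all but one of its simply linked members, also take the gate that lies in that member's links. A link meeting a doubly linked member contains a key. Any other link joins two simply linked members of one star. So all links are met.

Charge the key $f$ to $T_f$, and each chosen gate to its member. Every star has an uncharged member. This is clear if the star has a simply linked member or contains no $T_f$, and otherwise $T'_f$ is one. So we have taken at most $\sum_S(|S|-1)$ edges.

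Add all edges of the marked members that are not movable, the red edges of the movable members, and the $q'$ hinges of open members. By Lemma 4(ii), the resulting set meets every marked triangle. Its size is at most
$$3m-2\Big(b+q+\sum_S|S|\Big)+q'+\sum_S(|S|-1)=3m-2b-r-s.\qquad∎$$

Fix such a partition into stars.

### 4.3 A cover that omits gates

**Lemma 6.** *Let $\mathcal D$ be a set of $d$ single, non-open members whose red pages are pairwise disjoint. Then*
$$\tau\le3\nu-b-r-d.\tag{5}$$

*Proof.* Call a member *active* if it is open, multiple, or in $\mathcal D$. Let $C$ consist of all edges of inactive members, the red edges of active members, and the hinges of the open members and the members of $\mathcal D$. Then
$$|C|\le3\nu-2(b+q+d)+q'+d=3\nu-2b-r-d.$$

Retain two red pages for each multiple member. We add at most $b$ edges to $C$ in order to prevent type (b) collisions.

First, if a gate of a multiple member is the hinge of a member of $\mathcal D$, add its other gate.

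Next, form a graph on the remaining multiple members. Join two of them if they have the same head and each has a retained page whose hinge is a gate of the other. This graph has maximum degree at most two. For each joined pair $T,T'$, do the following.

- If one of them, say $T$, has only one retained page whose hinge is a gate of $T'$, add the other gate of $T'$.
- Otherwise $\{T,T'\}$ is a component of the graph. Add both gates of $T$.

Each component accounts for at most as many added edges as it has vertices. So at most $b$ edges have been added in total, and it remains to show that $C$ is a cover.

Suppose $\Delta$ avoids $C$. Its packed edges are gates of active members. We choose marked $\Delta$-pages for these members as in (E), which contradicts optimality.

*Open members.* Let $xyw$ be open, with red page $xyz$ and with $xw\in\Delta$. Both $xyz$ and $ywz$ are marked $\Delta$-pages, with tails $x$ and $w$ respectively. Neither meets $\Delta$, since $wz\in C$. Both have free hinges, so neither is involved in a type (b) collision.

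Give every open member meeting $\Delta$ its page $ywz$. A type (a) collision with this page would be in the red side $wz$. So it can only involve a second open member with the same head $w$.

If such a collision occurs, then $\Delta=xwx'$, where $xw$ and $x'w$ are the two gates concerned. The third edge $xx'$, if packed, has just one tail. By symmetry, assume that this tail is not $x$, and give $xyw$ its page $xyz$ instead. Now all tails are distinct.

In either case, the pages chosen for open members meet neither each other nor any red page, disjoint from $\Delta$, of another member meeting $\Delta$.

*Members of $\mathcal D$.* Give them their red pages. These are pairwise disjoint. They do not meet $\Delta$, because their hinges are in $C$.

*Multiple members.* By Lemma 3(ii) and the added edges, a retained page has no type (b) collision with another retained page or with the page of a member of $\mathcal D$. Choose pages for the multiple members one at a time. By Lemma 3(iii), at most one of the two retained pages is excluded each time. ∎

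### 4.4 Two covers that omit red edges

The packing $P$ has at most $3\nu-m$ blue edges. Since $P$ is maximal, a triangle avoiding them is a red page. Hence, for every set $D_2$ of edges meeting all red pages,
$$\tau\le3\nu-m+|D_2|.\tag{6}$$

The next lemma covers the pages of certain open members at no cost.

**Lemma 7.** *Let $\mathcal L$ be a set of open members, each with a designated side of its red page. Let $D_1$ be a set of edges. Suppose that:*

1. *no member of $\mathcal L$ shares its hinge with another open member;*
2. *each designated side lies on only one single page;*
3. *each member with exactly two red pages has one that contains no designated side;*
4. *$D_1$ meets every red page of every member outside $\mathcal L$;*
5. *$D_1$ contains the red edge of every movable member that is neither open nor linked.*

*Then*
$$\tau\le3\nu-m+|D_1|.\tag{7}$$

*Proof.* Label each member of $\mathcal L$ as $xyw$, with red page $xyz$ and designated side $xz$. Start with the blue edges of $P$, replace $yw$ by $yz$ for each member of $\mathcal L$, and add $D_1$. The resulting set $C$ has at most $3\nu-m+|D_1|$ edges and meets every red page.

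Suppose $\Delta$ avoids $C$. For each member of $\mathcal L$ with $yw\in\Delta$, replace $xyw$ by the marked triangle $xwz$. Call this a *flip*. By conditions 1 and 2, the flips use distinct free edges, so they produce an optimal packing $P'$.

The triangle $\Delta$ does not meet any new member $xwz$. Indeed, $xw\in C$; the edge $xz$ has no vertex in common with $yw$; and $wz\in\Delta$ would force $yz\in\Delta$, although $yz\in C$.

So $\Delta$ contains no blue edge of $P'$. Since $P'$ is maximal, $\Delta$ is a red page, with respect to $P'$, of an unflipped member $T^*$. In particular, $\Delta$ has two blue edges, so at most two flips were made.

The only blue edges that the flips newly occupy are their designated sides. We check that no movable member is lost.

- Each new member $xwz$ has the red page $ywz$, by condition 2.
- Each unflipped single member keeps its page, by condition 2.
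- A member with exactly two red pages keeps one, by condition 3.
- A member with at least three red pages loses at most two.

By the choice of $P$, the member $T^*$ was therefore already movable in $P$. Its red edge is not in $C$, so by condition 5 it was open or linked, and hence single. Its old page survives, and differs from $\Delta$ because it meets $C$. Thus $T^*$ is multiple in $P'$.

If $T^*$ was open, its hinge is still free by condition 1. This contradicts Lemma 4(i) for $P'$.

So $T^*$ was linked. Take a link meeting $T^*$, and let $f$ be its red edge. This edge contains the head $w^*$ of $T^*$. The other member of the link was not open, so it was not flipped and is still movable. If $f$ is free in $P'$, then Lemma 4(ii) says that $T^*$ is single in $P'$, a contradiction.

Hence $f$ is the hinge $wz$ of a flipped member $xyw$, and $w^*\in\{w,z\}$. The edge $yw$ and the red edge of $T^*$ both lie in $\Delta$, so they share a vertex $p\in\{y,w\}$. Then $pw^*$ is a gate of $T^*$ and an edge of $ywz$. But in $P$, every edge of $ywz$ is free or belongs to $xyw$. This contradiction shows that $C$ is a cover. ∎

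### 4.5 Choosing the sets

**Lemma 8.** *The sets $\mathcal D,\mathcal L,D_1,D_2$ can be chosen to satisfy the hypotheses of (5), (6) and (7), with*
$$|D_1|+2|D_2|\le3b+2r+s+d.\tag{8}$$

*Proof.* Putting an edge into $D_1$ costs one unit, and putting it into $D_2$ costs two. To *buy* an edge is to put it into both, at cost three. We distribute funds as follows.

- Each multiple member receives 3 units.
- Each open member receives 2 units, or 3 if it shares its hinge with another open member.
- Each star receives one unit at each of its $|S|+1$ sides.
- A member receives one further unit when it is put into $\mathcal D$.

If $j$ open members have a shared hinge, then $q'\le q-j/2$, so the open members receive $2q+j\le2r$ units. The total is therefore at most the right side of (8). We show that these funds pay for all our choices. Below, an *open page* is the red page of an open member.

**Step 1: overlapping open pages.** While some side lies on at least two open pages that contain no bought edge, buy that side. Each of these pages pays at most $3/2$, and leaves $1/2$ at its other side.

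**Step 2: the remaining open pages.** These are pairwise disjoint. Treat each by the first rule that applies.

- (a) If its hinge is shared, buy its spine with its 3 units.
- (b) If one of its sides lies on no other single page, designate such a side and put it into $D_2$, using the member's 2 units. Call the member *loose*.
- (c) If both sides received funds in Step 1, use these funds and its 2 units to buy its spine.
- (d) Otherwise some side received no funds but lies on another single page. That page is not open, so it belongs to a star. Buy the side, using the member's 2 units and the unit that one such star has at this side.

Let $Y$ be the set of sides bought under rule (d). Each side in $Y$ has taken a unit from exactly one star.

**Step 3: stars.** Consider a star with at least two members. They are all linked, so a page containing a side in $Y$ needs no further treatment.

Suppose $j\ge1$ pages of the star avoid $Y$. Then its centre is not in $Y$, and it still has at least $j+1$ units. If $j\ge2$, buy the centre. If $j=1$, call the remaining page *residual* and give it 2 units.

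Now consider a star with one member. If its page avoids $Y$, call the page residual; it has 2 units. Otherwise put its spine into $D_1$. Pay with a remaining unit if there is one. If both units were taken in Step 2, pay by putting the member into $\mathcal D$.

The members put into $\mathcal D$ so far have both sides in $Y$. Their pages are pairwise disjoint, because each side in $Y$ took a unit from only one star.

**Step 4: residual pages.** Put the spine of each residual page into $D_1$, leaving the page one unit. While some side lies on two residual pages not yet met by $D_2$, put that side into $D_2$, using their two units.

The residual pages still not met by $D_2$ are pairwise disjoint and avoid $Y$. Put their members into $\mathcal D$. Each now has two units, with which we put its spine into $D_2$.

**Step 5: multiple members.** Suppose a member has exactly two red pages, and each contains the designated side of a loose member. Then $D_2$ already meets both pages. Put the member's red edge into $D_1$. Choose one of the two pages, and also put into $D_1$ the red edges of the at most two loose members whose designated sides lie on it. This costs at most 3 units.

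For every other multiple member, buy its red edge.

Finally, let $\mathcal L$ consist of the loose members whose red edges are not in $D_1$. The pages of $\mathcal D$ are pairwise disjoint, and $D_2$ meets every red page. In Lemma 7, conditions 1 and 2 hold by Step 2, and condition 3 holds by Step 5. Condition 4 holds by construction. A movable member that is neither open nor linked is multiple or forms a star by itself. In both cases its red edge was put into $D_1$, which gives condition 5. ∎

Adding (4), (5), (7) and twice (6), and then using (8), gives
$$4\tau+\psi\le12\nu+|D_1|+2|D_2|-(3b+2r+s+d)\le12\nu.$$
This proves Theorem 2, and with it the first assertion of Theorem 1. ∎

## 5. $K_4$-free graphs

In a $K_4$-free graph no page has a hinge. So there are no open members and no type (b) collisions.

In Lemma 6, no hinges or extra gates are added to $C$, and (5) improves to $\tau\le3\nu-2b-2d$. Adding half of this to (4), (7) and twice (6), and using (8) with $r=0$, gives
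$$\tfrac72\tau(H)+\psi(H)\le\tfrac{21}{2}\nu(H).\tag{9}$$

Now repeat Section 3 for a $K_4$-free graph $G$. Two pages of one member with different spines could meet only by having the same apex, which would create a $K_4$. So all pages of a member have the same spine. This time call a member rich if it has at least *two* pages. Two pages suffice in the proof of (1), because Lemma 3(iii) now excludes at most one. No hinges are taken, so (1) improves to
$$\tau\le3\nu-2g-2h.$$
Inequality (3) is unchanged, and (9) replaces (2) by $\frac72\tau+\psi\le\frac{21}{2}\nu$. Hence
$$\tfrac{11}{2}\tau\le\tfrac{27}{2}\nu+2g+3h\le\tfrac{27}{2}\nu+\tfrac32(3\nu-\tau).$$
This gives $7\tau\le18\nu$ and completes the proof of Theorem 1. ∎

**Remark.** By Section 3, any inequality $\rho\tau+\psi\le3\rho\nu$ valid for all coloured graphs as in Theorem 2 implies $\tau\le\frac{3\rho+9}{\rho+4}\nu$ for all graphs. We have proved it for $\rho=4$. A $K_4$ with a red perfect matching shows that $\rho\ge2$ is necessary. The case $\rho=2$, if true, would give the constant $5/2$.
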